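\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}

\title{Flops of every length on weak Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14J45, 14J28.}

\begin{document}

\begin{abstract}
The length of a flop of an irreducible curve on a smooth threefold is an integer between one and six. We show that all six values occur on smooth weak Fano threefolds of Picard number two, and hence in Sarkisov links between smooth Fano threefolds. Each of our examples is the blow-up of a smooth prime Fano threefold of genus $12$ along a smooth rational curve of degree $9$. Conversely, we prove that every smooth weak Fano threefold of Picard number two with a flop of length six is a blow-up of this kind.
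\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $\psi\colon Y\to V$ be a flopping contraction of a smooth threefold, and let $p\in V$ be a point whose fiber is an irreducible curve $C$. Following Koll\'ar \cite[Lecture~16]{CKM88}, the \emph{length} of $C$ is the multiplicity of the scheme $\psi^{-1}(p)$ at the generic point of $C$. Katz and Morrison \cite{KaM92} proved that the length $\ell$ is at most $6$; see also \cite{Kaw94}. They also proved that $\ell$ determines the Du Val singularity $R$ of a general hyperplane section through $p$, together with the vertex of its Dynkin diagram which corresponds to $C$. This vertex has coefficient $\ell$ in the highest root, and it is specified in Table~\ref{tab-KM}.

\begin{table}[h]
\small
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\ell$&1&2&3&4&5&6\\ \hline\hline
$R$&$A_1$&$D_4$&$E_6$&$E_7$&$E_8$&$E_8$\\ \hline
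other vertices&$\varnothing$&$3A_1$&$A_1{+}2A_2$&$A_1{+}A_2{+}A_3$&$A_3{+}A_4$&$A_1{+}A_2{+}A_4$\\ \hline
\end{tabular}
\caption{The six marked Dynkin diagrams}\label{tab-KM}
\end{table}

Every length occurs on a germ of a threefold. The flops of the birational geometry of Fano threefolds, however, take place on projective threefolds whose anticanonical divisor is nef and big. These form a bounded family, so a local construction gives no guarantee that a given kind of flop appears on one of them. This paper answers the following question.

\begin{ques}\label{ques}
Which lengths occur on smooth weak Fano threefolds? Which occur in Sarkisov links between smooth Fano threefolds?
\end{ques}

\subsection{Known results}
The local theory is well developed. The flops of length one are the Atiyah flop and Reid's pagodas \cite{Rei83}. Examples of length two go back to Laufer \cite{Lau81}. Karmazyn \cite{Kar19} described the universal flop of each length and gave explicit affine examples. For the analytic classification, see the recent work of Brown and Wemyss \cite{BW26}.

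On the global side, smooth weak Fano threefolds of Picard number two with a small anticanonical contraction have been studied by Takeuchi \cite{Tak89,Tak22}, Jahnke, Peternell and Radloff \cite{JPR11}, and Cutrone and Marshburn \cite{CM13}. Many of the numerical possibilities were realized by Blanc and Lamy \cite{BL12} and by Arap, Cutrone and Marshburn \cite{ACM17}. These results describe the Mori contractions on the two sides of the flop. They do not determine the possible lengths, which jump on special members of a family. We know of no earlier example of a flop of length at least three on a weak Fano threefold.

\subsection{Main results}

\subsubsection{Existence of flops of every length}
Our first theorem answers Question~\ref{ques}, with the same numerical data for all six lengths.

\begin{mainthm}\label{thmA}
For every $\ell\in\{1,\dots,6\}$ there exist a smooth prime Fano threefold $X$ of genus $12$ and a smooth rational curve $\Gamma\subset X$ of degree $9$ such that the blow-up $Y$ of $X$ along $\Gamma$ has the following properties.
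\begin{enumerate}
\item $Y$ is a weak Fano threefold with $(-K_Y)^3=2$, and its anticanonical contraction $\psi\colon Y\to V$ is small.
\item One fiber of $\psi$ is an irreducible curve of length $\ell$. It is the proper transform of a line on $X$.
\item $V$ is a double cover of $\P^3$ branched along a sextic, and the covering involution induces the flop of $\psi$. In particular, $X\leftarrow Y\dashrightarrow Y\to X$ is a Sarkisov link.
\end{enumerate}
\end{mainthm}

\subsubsection{Flops of length six}
For the largest length, the numerical data in Theorem~\ref{thmA} are forced.

\begin{mainthm}\label{thmB}
Let $Y$ be a smooth weak Fano threefold of Picard number two whose anticanonical contraction is small. Suppose that one of its fibers is an irreducible curve of length six. Then $Y$ is the blow-up of a smooth prime Fano threefold of genus $12$ along a smooth rational curve of degree $9$.
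\end{mainthm}

We do not classify the examples of smaller length or of larger Picard number.

\subsubsection{Extending a singular K3 surface}
The length of $C$ can be computed on any anticanonical surface containing $C$. We therefore construct that surface first, from its Picard lattice, and then build the threefold around it. K3 surfaces with prescribed Picard lattices were used to produce weak Fano blow-ups in \cite{BL12,ACM17}.

The difficulty in our case is to extend the surface to a \emph{smooth} threefold. By Mukai \cite{Muk92}, a general K3 surface of degree $22$ is a hyperplane section of a prime Fano threefold of genus $12$. Our surfaces are singular for $\ell\ge2$ and have Picard number up to $11$. We obtain their extensions by adding a conic to the lattice, embedding the double projection from this conic in a smooth quadric threefold, and inverting the double projection on the quadric.

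Theorem~\ref{thmB} is proved by comparing three global identities for the flopping curves with the contribution of a single curve of length six.

\subsection{Organization of this paper}
Section~\ref{sec-pre} lists the results on K3 surfaces and double projections that we quote. Section~\ref{sec-K3} constructs the K3 surfaces. In Section~\ref{sec-ext} we extend them to Fano threefolds and deduce Theorem~\ref{thmA}. Section~\ref{sec-six}, which does not depend on the preceding ones, proves Theorem~\ref{thmB}.

\subsection{Notation and conventions}
All varieties are defined over $\C$. For singularities of pairs we follow \cite{KM98}.

(1) A smooth projective threefold $Y$ is \emph{weak Fano} if $-K_Y$ is nef and big. Its \emph{anticanonical contraction} is the morphism given by $|-mK_Y|$ for large divisible $m$.

(2) A \emph{prime Fano threefold of genus $12$} is a Fano threefold $X$ with $\Pic X=\Z K_X$ and $(-K_X)^3=22$. Degrees of curves on $X$ are taken with respect to $-K_X$.

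(3) Root lattices are negative definite. For a vector $v$ of a negative definite lattice we write $|v|^2=-v^2$.

(4) A $(-2)$-curve on a K3 surface and its class are denoted by the same letter.

(5) $e(Y)$ is the topological Euler number of $Y$.

\section{Preliminaries}\label{sec-pre}

\subsection{K3 surfaces}
\begin{thm}[{\cite{SD74}, \cite[Chapters 2, 8 and 14]{Huy16}}]\label{thm-K3}
\leavevmode
\begin{enumerate}
\item Let $\Lambda$ be a primitive sublattice of signature $(1,\rho-1)$ of the K3 lattice, and choose a Weyl chamber in its positive cone. Then there is a projective K3 surface with Picard lattice $\Lambda$ whose ample cone is this chamber.
\item Let $D$ be a nef class on a K3 surface with $D^2>0$. If no class $x$ satisfies $x^2=0$ and $D.x=1$, then $|D|$ is base point free.
\item Suppose in addition that $D^2=6$ and that no class $x$ satisfies $x^2=0$ and $D.x=2$. Then $|D|$ contracts exactly the curves orthogonal to $D$, and embeds the resulting Du Val surface in $\P^4$ as a complete intersection of a quadric and a cubic.
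\end{enumerate}
\end{thm}

We also recall that an irreducible curve on a K3 surface is either nef or a $(-2)$-curve, and that $x$ or $-x$ is effective whenever $x^2\ge-2$.

\subsection{The inverse of the double projection from a conic}
The link in the next statement was found by Takeuchi \cite{Tak89}. Its construction starting from the quadric is due to Kuznetsov and Prokhorov.

\begin{thm}[{\cite[Section~2]{KP18}}]\label{thm-KP}
Let $Q\subset\P^4$ be a smooth quadric, and let $B\subset Q$ be a smooth rational curve of degree $6$ which spans $\P^4$ and satisfies $H^1(\P^4,\mc I_B(2))=0$. Let $W$ be the blow-up of $Q$ along $B$, with exceptional divisor $E_B$, and let $H_Q$ be the pull-back of a hyperplane. Then there are a flop $W\dashrightarrow W^+$ and a morphism $\tau\colon W^+\to X$, which is the blow-up of a smooth conic on a smooth prime Fano threefold $X$ of genus $12$. On $W$, the exceptional divisor of $\tau$ has class $2H_Q-E_B$, and $\tau^*(-K_X)$ has class $5H_Q-2E_B$.
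\end{thm}

By \cite[Theorem~3.1]{GLP83}, a smooth rational sextic which spans $\P^4$ and has no $4$-secant line is $3$-regular. Such a curve therefore satisfies $H^1(\P^4,\mc I_B(2))=0$.

\section{K3 surfaces attached to marked Dynkin diagrams}\label{sec-K3}

\subsection{The lattices}
Fix $\ell\in\{1,\dots,6\}$. Let $R$ be the root lattice in Table~\ref{tab-KM}, with simple roots $c_1,\dots,c_n$, where $c_1$ is the marked vertex.

\begin{defi}\label{def-lat}
Let $M_\ell=\Z a\oplus\Z f\oplus R$ be the even lattice which extends $R$ by
\[
a^2=2,\quad a.f=11,\quad f^2=0,\quad a.R=0,\quad f.c_1=1,\quad f.c_i=0\ \ (i\ge2).
\]
Let $\Lambda_\ell$ be the orthogonal sum of $M_\ell$ and $\Z q$, where $q^2=-2$. We set
\[
g=a+f,\qquad h=g-q,\qquad \gamma=f-q,\qquad h_0=g-3q,\qquad b=2g-7q.
\]
\end{defi}

These classes satisfy
\begin{gather*}
g^2=24,\quad h^2=22,\quad h_0^2=6,\quad \gamma^2=b^2=-2,\quad h.\gamma=9,\quad h_0.b=6,\\
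h=a+\gamma=5h_0-2b.
\end{gather*}

For $\ell\le4$, the marked diagram is a subdiagram of the one for $\ell=6$. Thus $\Lambda_\ell$ is a primitive sublattice of $\Lambda_6$, compatibly with all the classes above. It is therefore enough to prove the lemmas of this subsection for $\ell=5,6$, and we assume $R=E_8$ in their proofs.

Let $\varpi\in E_8$ be the vector with $\varpi.c_i=f.c_i$ for all $i$, and put $\nu=|\varpi|^2$. We have $\nu=20$ for $\ell=5$ and $\nu=30$ for $\ell=6$. The vector $u=f-\frac{11}{2}a-\varpi$ is orthogonal to $a$ and to $R$, and
\[
u^2=-\mu,\qquad \mu:=\tfrac{121}{2}-\nu\in\{\tfrac{81}{2},\tfrac{61}{2}\}.
\]
For $x\in\Lambda_\ell$, write $\alpha=a.x$ and let $y=y(x)$ be the coefficient of $f$ in $x$. Note that $\alpha\equiv y \pmod 2$. An element $x\in M_\ell$ can be written as $x=\frac\alpha2a+yu+v$ with $v\in R$, and then
\begin{equation}\label{eq-coord}
x^2=\tfrac12\alpha^2-\mu y^2-|v|^2,\qquad g.x=\tfrac{13}{2}\alpha-\mu y+\varpi.v.
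\end{equation}

\begin{lem}\label{lem-emb}
The lattice $\Lambda_\ell$ has signature $(1,n+2)$ and embeds primitively in the K3 lattice.
\end{lem}
\begin{proof}
The signature is read off from \eqref{eq-coord}. Since $E_8$ is unimodular, $\Lambda_\ell$ is the orthogonal sum of $E_8$ and an even lattice of rank $3$. Any even lattice of rank $3$ embeds primitively in the sum of three hyperbolic planes.
\end{proof}

\begin{lem}\label{lem-a}
Let $x\in\Lambda_\ell$ satisfy $x^2\ge-2$ and $\alpha=a.x\ge0$.
\begin{enumerate}
\item If $y\ne0$, then $\alpha\ge9$.
\item If $y=0$ and $\alpha>0$, then $\gamma.x\ge0$.
\item If $y=0$, $\alpha=2$ and $x^2\ge0$, then $\gamma.x\ge3$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq-coord} we have $\alpha^2\ge61y^2-4$. Together with $\alpha\equiv y\pmod2$, this gives (1).

If $y=0$, write $x=ka+v'$ with $v'\in R\oplus\Z q$. Then $|v'|^2=2k^2-x^2$ and $\gamma.x=11k+(\varpi-q).v'$. As $|\varpi-q|^2\le32$, the Cauchy--Schwarz inequality gives
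\[
\gamma.x\ge11k-\sqrt{32(2k^2-x^2)}.
\]
For $k\ge1$ the right-hand side is at least $11k-8\sqrt{k^2+1}>-1$, which proves (2). For $k=1$ and $x^2\ge0$ it is at least $3$, which proves (3).
\end{proof}

\begin{lem}\label{lem-g}
Let $x\in M_\ell$ satisfy $x^2\ge0$ and $g.x>0$. Then $g.x\ge7$. If $x^2>0$, then $g.x\ge13$.
\end{lem}
\begin{proof}
We assume $g.x\le12$ and show that $x^2=0$ and $g.x\ge7$. The vectors $x$, $a$ and $f$ lie in the closure of the same positive cone. Hence $\alpha>0$ and $f.x\ge0$, so that $\alpha\le g.x\le12$.

Suppose that $y\neq0$. Then \eqref{eq-coord} forces $|y|=1$ and $\alpha\in\{9,11\}$, so $g.x\ge9$. If $x^2\ge2$, then $|v|^2\le\frac12\alpha^2-\mu-2$. This excludes $(\nu,\alpha)=(20,9)$. For $(\nu,\alpha)=(30,9)$, $(30,11)$ and $(20,11)$, the estimate $g.x\ge\frac{13}2\alpha-\mu-\sqrt{\nu|v|^2}$ gives the lower bounds
\[
28-\sqrt{240},\qquad 41-\sqrt{840},\qquad 31-\sqrt{360}
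\]
respectively. Each exceeds $12$, so $x^2=0$.

Suppose that $y=0$, and write $x=ka+v$. Then $|v|^2\le2k^2$, so $g.x\ge(13-\sqrt{60})k>5k$ and $k\le2$. If $k=2$, then $g.x>10$, and $x^2\ge2$ would give $g.x\ge26-\sqrt{180}>12$. If $k=1$, then $v\ne0$ because $g.a=13$. Hence $v$ is a root and $x^2=0$. The number $\varpi.v$ is the coefficient of $c_1$ in $v$, so $g.x\ge13-6=7$.
\end{proof}

\subsection{Curves and nef classes}
\begin{prop}\label{prop-K3}
For each $\ell$ there is a projective K3 surface $\wt S$ with $\Pic\wt S=\Lambda_\ell$ such that the following hold.
\begin{enumerate}
\item $|a|$ is base point free, and the curves orthogonal to $a$ are the $(-2)$-curves $c_1,\dots,c_n$ and $q$.
\item $\gamma$ is a $(-2)$-curve, $h$ is nef, and the curves orthogonal to $h$ are $c_2,\dots,c_n$.
\item $b$ is a $(-2)$-curve, $g$ and $h_0$ are nef, and every curve orthogonal to $h_0$ is disjoint from $b$.
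\item No class $x$ satisfies $x^2=0$ and $1\le h_0.x\le3$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the four assertions in turn.

\smallskip\noindent\textbf{Step 1.}
By Lemma~\ref{lem-a}~(1), the roots of $\Lambda_\ell$ orthogonal to $a$ are the roots of $R\oplus\Z q$. Choose the Weyl chamber which contains $a$ in its closure and on which $c_1,\dots,c_n,q$ are positive. Lemma~\ref{lem-emb} and Theorem~\ref{thm-K3}~(1) provide $\wt S$. The class $a$ is nef, and the curves orthogonal to it are the simple roots $c_1,\dots,c_n,q$. A class with $a.x=1$ has odd $y$, so it is not isotropic by Lemma~\ref{lem-a}~(1). This proves (1).

\smallskip\noindent\textbf{Step 2.}
Since $\gamma^2=-2$ and $a.\gamma=11$, we can write $\gamma$ as a sum of irreducible curves. As $y(\gamma)=1$, Lemma~\ref{lem-a}~(1) shows that exactly one summand $x$ has $y(x)\neq0$. The sum $x'=\gamma-x$ of the others satisfies $a.x'\in\{0,2\}$.

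We have $\gamma.c_i\ge0$ and $\gamma.q=2$. Together with Lemma~\ref{lem-a}~(2), this gives $\gamma.x'\ge0$. The inequality $(\gamma-x')^2\ge-2$ now yields
\[
(x')^2\ge2\gamma.x'\ge0.
\]
If $a.x'=2$, then $(x')^2\le2$ by the Hodge index theorem, whereas $\gamma.x'\ge3$ by Lemma~\ref{lem-a}~(3). This is impossible. Thus $a.x'=0$, and the Hodge index theorem gives $x'=0$.

So $\gamma$ is irreducible. As $h=a+\gamma$ and $h.\gamma=9$, the class $h$ is nef. A curve is orthogonal to $h$ exactly when it is orthogonal to both $a$ and $\gamma$. This proves (2).

\smallskip\noindent\textbf{Step 3.}
The class $g=h+q$ is nef because $g.q=0$. For $x\in\Lambda_\ell$, write $x=x_0-mq$ with $x_0\in M_\ell$, and put $w=g.x=g.x_0$. Then
\begin{equation}\label{eq-wm}
h_0.x=w-6m,\qquad b.x=2(w-7m),\qquad w^2\ge24x_0^2=24(x^2+2m^2),
\end{equation}
where the inequality is the Hodge index theorem.

The class $b$ is effective, since $b^2=-2$ and $g.b=48$. It has a component $x$ with $b.x<0$, which must be a $(-2)$-curve. For this curve $0\le w<7m$ and $w\le48$. Also $x_0^2=2m^2-2$, so $w^2\ge48(m^2-1)$. It follows that $1\le m\le7$.

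Suppose that $m=1$. Then $x_0$ is isotropic, and it is non-zero because $-q$ is not effective. So $0<w\le6$, contrary to Lemma~\ref{lem-g}. For $2\le m\le6$, the possible values of $w$ are listed below, each with a vector $z\in M_\ell$.
\[
\begin{array}{c|cccccc}
(m,w)&(2,12)&(2,13)&(3,20)&(4,27)&(5,34)&(6,41)\\ \hline
z&g-x_0&g-x_0&g-x_0&x_0-g&x_0-g&2g-x_0\\
(z^2,g.z)&(6,12)&(4,11)&(0,4)&(0,3)&(4,10)&(2,7)
\end{array}
\]
In every column $z$ contradicts Lemma~\ref{lem-g}. Therefore $(m,w)=(7,48)$. Equality holds in the Hodge index theorem, so $x_0=2g$ and $x=b$. Thus $b$ is irreducible.

We have $h_0.q=h_0.b=6$. Any other irreducible curve $x$ meets $q$ and $b$ non-negatively, so $w\ge7m\ge0$. Hence $h_0.x\ge0$, and equality forces $w=m=0$ and $b.x=0$. This proves (3).

\smallskip\noindent\textbf{Step 4.}
Suppose that $x^2=0$ and $1\le h_0.x\le3$. Then $x$ lies in the closed positive cone, so $0<w\le6m+3$. Since $w^2\ge48m^2$ by \eqref{eq-wm}, we get $0\le m\le3$. If $m\le1$, then $x_0$ contradicts Lemma~\ref{lem-g}. Otherwise $(m,w)$ is $(2,14)$, $(2,15)$ or $(3,21)$. For $z=g-x_0$, the pair $(z^2,g.z)$ is then $(4,10)$, $(2,9)$ or $(0,3)$. Lemma~\ref{lem-g} excludes all three.
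\end{proof}

\section{Extensions to prime Fano threefolds of genus $12$}\label{sec-ext}

The following observation will be applied twice.

\begin{lem}\label{lem-nef}
Let $T$ be a smooth projective threefold, $S\in|-K_T|$ an irreducible surface, and $B$ a smooth curve in the smooth locus of $S$. Let $T'$ be the blow-up of $T$ along $B$. Then the proper transform of $S$ is isomorphic to $S$ and belongs to $|-K_{T'}|$, and $-K_{T'}|_S=-K_T|_S-B$. If this restriction is nef, then $-K_{T'}$ is nef.
\end{lem}
\begin{proof}
The first assertions hold because $S$ is smooth along $B$. The last follows because a curve not contained in the proper transform of $S$ meets it non-negatively.
\end{proof}

\subsection{The extension}
\begin{prop}\label{prop-ext}
Let $\wt S$ be as in Proposition~\ref{prop-K3}, and let $\wt S\to S$ be the contraction of $c_2,\dots,c_n$. Then $S$ is an anticanonical divisor of a smooth prime Fano threefold $X$ of genus $12$, and $-K_X$ pulls back to $h$ on $\wt S$.
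\end{prop}

\begin{proof}
\noindent\textbf{Step 1.} We embed another model of $\wt S$ in a smooth quadric.

By Proposition~\ref{prop-K3}~(3), (4) and Theorem~\ref{thm-K3}, the system $|h_0|$ maps $\wt S$ onto a Du Val surface $S_0\subset\P^4$, which is cut out by a cubic on an irreducible quadric $Q$. If $Q$ were singular, it would be swept out by a pencil of planes. Then $\wt S$ would be covered by irreducible curves $x$ with $1\le h_0.x\le3$. A general one has $x^2\ge0$, so $x^2=0$ by the Hodge index theorem. This contradicts Proposition~\ref{prop-K3}~(4). Hence $Q$ is smooth.

\smallskip\noindent\textbf{Step 2.} We check the hypotheses of Theorem~\ref{thm-KP}.

By Proposition~\ref{prop-K3}~(3), the image $B$ of $b$ is a smooth rational sextic in the smooth locus of $S_0$. It spans $\P^4$, because $g.(h_0-b)=-24$ shows that $h_0-b$ is not effective.

Let $W$ be the blow-up of $Q$ along $B$, and regard $S_0$ as a member of $|-K_W|$. The pull-back of $-K_W$ to $\wt S$ is the nef class $3h_0-b=\frac13(g+2h_0)$. By Lemma~\ref{lem-nef}, $-K_W$ is nef. A $4$-secant line of $B$ would lie in $Q$, and $-K_W$ would be negative on its proper transform. So there is no such line, and Theorem~\ref{thm-KP} gives $W\dashrightarrow W^+\xrightarrow{\tau}X$.

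\smallskip\noindent\textbf{Step 3.} We identify the image of $S_0$ in $X$.

The class $3H_Q-E_B$ of $S_0$ is not that of the exceptional divisor of $\tau$. Hence $S_0$ is mapped birationally onto a surface $S_X\in|-K_X|$. The pair $(W,S_0)$ is plt by inversion of adjunction \cite[Theorem~5.50]{KM98}. Both $K_W+S_0$ and $K_X+S_X$ are linearly trivial, and $W\dashrightarrow X$ extracts no divisor. By the negativity lemma the two pairs have the same discrepancies, and the exceptional divisor of $\tau$ has discrepancy $0$. Thus $(X,S_X)$ is plt. It follows that the Gorenstein surface $S_X$ is normal with Du Val singularities, and $K_{S_X}\sim0$. Its minimal resolution is therefore $\wt S$.

Let $h'$ be the pull-back of $-K_X$ to $\wt S$. It is nef and $(h')^2=22$. The proper transform on $W$ of a general member of $|-K_X|$ has class $5H_Q-2E_B$. Its pull-back to $\wt S$ has class $5h_0-2b=h$ and contains a divisor of class $h'$. So $h-h'$ is effective, and
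\[
22=h^2\ge h.h'\ge(h')^2=22.
\]
The Hodge index theorem gives $h'=h$. Since $-K_X$ is ample, Proposition~\ref{prop-K3}~(2) shows that $S_X=S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{subsec-A}
Take $S\subset X$ as in Proposition~\ref{prop-ext}. The curve $\gamma$ is disjoint from $c_2,\dots,c_n$. Its image $\Gamma$ is thus a smooth rational curve of degree $h.\gamma=9$ in the smooth locus of $S$. Let $Y$ be the blow-up of $X$ along $\Gamma$, let $H$ be the pull-back of $-K_X$, and put $L=-K_Y$. We regard $S$ as a member of $|L|$. The divisors $H$ and $L$ form a basis of $\Pic Y$, and they pull back to $h$ and $h-\gamma=a$ on $\wt S$.

(1) By Lemma~\ref{lem-nef}, $L$ is nef, and $L^3=a^2=2$. Suppose that $\psi\colon Y\to V$ contracts a prime divisor $D\sim sL+tH$. Then $L^2.D=0$, so $D\ne S$. The pull-back $sa+th$ of $D$ to $\wt S$ is effective and orthogonal to $a$. By Proposition~\ref{prop-K3}~(1) it lies in $R\oplus\Z q$. Comparing the coefficients of $f$ and $a$, we get $s=t=0$, which is absurd. Hence $\psi$ is small.

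(2) Let $C\subset S\subset Y$ be the image of $c_1$. Then $H.C=1$ and $L.C=0$, so $C$ is the proper transform of a line and $p=\psi(C)$ is a point.

By the base point free theorem, $S=\psi^*\ol S$ for an effective Cartier divisor $\ol S$ on $V$. The Grauert--Riemenschneider theorem gives $R^1\psi_*\mc O_Y(-S)=0$, so $\psi_*\mc O_S=\mc O_{\ol S}$. Thus $\ol S$ is normal, and $\wt S\to\ol S$ is the contraction of $c_1,\dots,c_n$ and $q$. As $q$ is disjoint from the $c_i$, the point $p\in\ol S$ is a Du Val singularity of type $R$.

A local equation of $\ol S$ lies in the maximal ideal $\mathfrak m_p$. Hence the scheme-theoretic fibers of $Y\to V$ and $S\to\ol S$ over $p$ coincide, and they are supported on $C$. By \cite[Theorem~4]{Art66}, the ideal $\mathfrak m_p\mc O_{\wt S}$ defines the fundamental cycle, which is the highest root of $R$. The morphism $\wt S\to S$ is an isomorphism at the generic point of $c_1$. The length of $C$ is therefore the coefficient of $c_1$ in the highest root, namely $\ell$.

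(3) Since $H^1(Y,\mc O_Y)=0$, the map $H^0(Y,L)\to H^0(\wt S,a)$ is surjective with one-dimensional kernel. By Proposition~\ref{prop-K3}~(1), the system $|L|$ is base point free of dimension $3$. It defines a finite morphism $V\to\P^3$ of degree $2$, whose branch divisor is a sextic by the Hurwitz formula.

Let $\iota$ be the covering involution, and identify $\Pic Y$ with the class group of $V$. The class $H+\iota^*H$ is pulled back from $\P^3$, so it is a multiple of $L$. As $H$ is $\psi$-ample, so is $-\iota^*H$. Hence $\iota\circ\psi\colon Y\to V$ is the flop of $\psi$. \qed

\section{Weak Fano threefolds with a flop of length six}\label{sec-six}

In this section $Y$ is a smooth weak Fano threefold of Picard number two, and its anticanonical contraction $\psi\colon Y\to V$ is small and not an isomorphism. We put $L=-K_Y$ and $\delta=L^3$. The number $\delta$ is even by the Riemann--Roch theorem. The flop is denoted by $Y^+$, and the proper transform of a divisor $D$ by $D^+$.

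Near each singular point, $V$ has an analytic equation $z^2=F(x_1,x_2,x_3)$. The involution $z\mapsto-z$ acts by $-1$ on the local class group and induces the flop \cite{Kol89}. In particular, $Y^+$ is a smooth weak Fano threefold whose flopping curves have the same lengths as those of $Y$.

\subsection{Splitting the flopping curves}
We recall a construction from \cite{Fri86} and \cite[Section~2]{BKL01}. Let $U$ be a small analytic neighborhood of a one-dimensional fiber of $\psi$. A general local hyperplane section presents $U$ as a family of partial resolutions of Du Val singularities. This family is induced by an arc through the origin of $\mathfrak h/W_0$. Here $\mathfrak h$ is the Cartan algebra of the Du Val singularity, and $W_0$ is the Weyl group of the vertices which do not correspond to components of the fiber.

Moving the arc into general position gives a deformation $U_t\to\ol U_t$ of $\psi|_U$ over a disc. For $t\neq0$, its exceptional locus is a finite disjoint union of smooth rational curves with normal bundle $\mc O(-1)^{2}$. If the original fiber is an irreducible curve $C$, let $n_j$ be the number of these curves in the class $j[C]$. Then $n_j$ is the order of vanishing, along the arc, of the product of the roots in which $C$ has coefficient $j$.

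Let $\mc Z$ be the set of all curves obtained in this way from all fibers of $\psi$. Line bundles on $U$ extend to the deformation. So $D.Z$ is defined for $D\in\Pic Y$ and $Z\in\mc Z$, and it is positive when $D$ is $\psi$-ample.

The next bound is known; see \cite{DW}. We include its short derivation.

\begin{lem}\label{lem-GV}
If $C$ has length six, then $(n_1,\dots,n_6)\ge(6,6,4,3,2,1)$ termwise.
\end{lem}
\begin{proof}
The numbers of roots of $E_8$ in which the trivalent vertex has coefficient $1,\dots,6$ are $30,30,20,15,6,5$. We have $W_0=\mathfrak S_2\times\mathfrak S_3\times\mathfrak S_5$, so the coordinates of $\mathfrak h/W_0$ have degree at most $5$ on $\mathfrak h$. A homogeneous invariant of degree $N$ therefore vanishes to order at least $N/5$ along any arc through the origin.
\end{proof}

\subsection{Three identities}
The first identity below is the usual formula for the change of the cubic form under a flop, and the third is the usual count of Euler numbers in a conifold transition.

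\begin{prop}\label{prop-mom}
\leavevmode
\begin{enumerate}
\item For every $\Q$-divisor $D$ on $Y$, we have $\sum_{Z\in\mc Z}(D.Z)^3=D^3-(D^+)^3$.
\end{enumerate}
If $V$ is a double cover of $\P^3$ branched along a sextic, then the following also hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\sum_{Z\in\mc Z}(D.Z)^2=3(L^2.D)^2-6L.D^2$.
\item $\#\mc Z=50+\frac12e(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Weierstrass preparation theorem, we may write $\ol U_t$ as $z^2=F_t$. The involution $\iota\colon z\mapsto-z$ induces the flop on every member of the family. For (2) and (3), we take $F_0$ to be a local equation of the sextic.

(1) We may assume that $D$ is integral. Consider the graph of the flop of the family $\{U_t\}$. Its fiber over $t$ is, as a cycle, the graph of the flop of $U_t$, because the locus lying over a singular point of $\ol U_t$ has dimension at most two. The pull-backs of $D$ and $D^+$ differ by a Cartier divisor $N$ supported over the singular points. Thus $N$ is proper over the disc, and the degree of $N.(D^2+D.D^++(D^+)^2)$ on the fiber over $t$ is constant.

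For $t=0$, the sum of these degrees over the singular points of $V$ is $D^3-(D^+)^3$. For $t\ne0$ we have disjoint Atiyah flops, and a curve $Z$ contributes $(D.Z)^3$.

(2) Here $L^3=2$, and neither side changes if we add a multiple of $L$ to $D$. So we may assume that $D$ is integral and $L^2.D=0$. Then $D+\iota^*D\sim0$ on $V$.

Let $\Sigma\subset V$ be the ramification surface, and let $\Sigma_Y\in|3L|$ be its preimage in $Y$. The surface $\Sigma$ is normal, being a sextic with isolated singularities. As $\iota$ fixes $\Sigma$ pointwise, $\mc O(2D)$ is trivial on its smooth locus. Hence $2D|_{\Sigma_Y}$ is represented by a Cartier divisor $N'$ supported on the flopping curves, and
\[
6L.D^2=D.N'.
\]
Near each fiber, $N'$ is independent of the trivialization, since units extend across a normal surface singularity.

The same construction applies to the family $\{U_t\}$. Indeed, $D+\iota^*D$ is pulled back from the smooth quotient by $\iota$, so it is locally trivial. We obtain a Cartier divisor on the preimage of $\{z=0\}$ which extends $N'$ and is proper over the disc. So we may compute $D.N'$ for $t\ne0$. There each $Z$ is a $(-2)$-curve on the smooth surface $\{z=0\}$, and $N'=-(D.Z)Z$ near $Z$. This gives $6L.D^2=-\sum(D.Z)^2$, as required.

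(3) A smooth sextic double solid has Euler number $-100$. Topologically, it is obtained from $Y$ by replacing each $U$ with the Milnor fiber of $\ol U_0$. Now $U$ is diffeomorphic to $U_t$, and the Milnor fiber is obtained from $U_t$ by replacing each curve $Z$ with a $3$-sphere. Hence $e(Y)-2\,\#\mc Z=-100$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Let $C$ be the fiber of length six. Let $\omega$ be the unique $\Q$-divisor class with $L^2.\omega=0$ and $\omega.C=1$. The class on $Y^+$ defined in the same way is $-\omega^+$. By Lemma~\ref{lem-GV} and Proposition~\ref{prop-mom}~(1),
\[
\omega^3+(-\omega^+)^3\ge6+6\cdot2^3+4\cdot3^3+3\cdot4^3+2\cdot5^3+6^3=820.
\]
After exchanging $Y$ and $Y^+$ if necessary, we have $\omega^3\ge410$. This exchange is harmless, because Step~3 will show that $Y\simeq Y^+$.

Let $D$ be an integral divisor with $D.C>0$, and put
\[
\alpha=L^2.D,\qquad\beta=L.D^2,\qquad d=D^3.
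\]
Since $D-\frac\alpha\delta L=(D.C)\,\omega$, we obtain
\begin{equation}\label{eq-410}
d-\frac{3\alpha\beta}{\delta}+\frac{2\alpha^3}{\delta^2}\ge410.
\end{equation}
We apply this inequality to the $K_Y$-negative extremal contraction of $Y$. We use Mori's classification of these contractions \cite{Mor82} and the list of Fano threefolds of Picard number one \cite{IP99}.

\smallskip\noindent\textbf{Step 1.} We show that the contraction is the blow-up of a smooth curve.

If it is a del Pezzo fibration, let $D$ be a fiber. Then $\alpha\le9$ and $\beta=d=0$, so the left-hand side of \eqref{eq-410} is at most $729/2$.

If it contracts a divisor $D$ to a point, then $D.C>0$, because $D$ is effective and is negative on the other extremal ray. The triple $(\alpha,\beta,d)$ is $(4,-2,1)$, $(2,-2,2)$ or $(1,-2,4)$. The left-hand side of \eqref{eq-410} is at most $45$.

If it is a conic bundle, then its base is $\P^2$. Let $D$ be the preimage of a line, and let $k$ be the degree of the discriminant. Then $(\alpha,\beta,d)=(12-k,2,0)$, and \eqref{eq-410} forces $\delta=2$ and $k\le2$. A smooth rational component of the discriminant of an extremal conic bundle meets the other components in at least two points. Hence $k=0$, and $Y$ is the projectivization of a rank two bundle $\mc E$ on $\P^2$. But then $\delta=54+2c_1(\mc E)^2-8c_2(\mc E)$ is congruent to $0$ or $6$ modulo $8$, a contradiction.

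\smallskip\noindent\textbf{Step 2.} We reduce to three numerical cases.

By Step~1, $Y$ is the blow-up of a smooth curve $\Gamma$ on a smooth Fano threefold $X$ of Picard number one. Let $r$ be the index of $X$, and let $D$ be the pull-back of the ample generator of $\Pic X$. Then
\[
\beta=rd,\qquad \alpha=r^2d-\deg\Gamma,\qquad 2r\alpha=r^3d+\delta+2-2g(\Gamma).
\]
The possible values of $(r,d)$ are $(4,1)$; $(3,2)$; $(2,d)$ with $d\le5$; and $(1,d)$ with $d\le22$ even and $d\neq20$. In all cases $r^2d\le22$, so $\alpha\le22$ and $\alpha\le12+\delta/2$.

The exceptional divisor has class $rD-L$, so $\delta\le r\alpha$. Hence $d\le3\alpha\beta/\delta$, and \eqref{eq-410} implies $2\alpha^3/\delta^2\ge410$. On the other hand, $2\alpha^3/\delta^2$ is at most $343$ for $\delta=4$, and at most $2\cdot22\cdot(5/2)^2=275$ for $\delta\ge6$. Thus $\delta=2$, and \eqref{eq-410} becomes
\begin{equation}\label{eq-820}
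\alpha^3-3rd\alpha+2d\ge820.
\end{equation}
In particular $\alpha\ge10$. As $2r\alpha\le r^3d+4$, this rules out $r=3$ and $r=4$.

If $r=2$, then $\alpha=2d+1-g(\Gamma)/2$, so $d=5$ and $\alpha\in\{10,11\}$. For $\alpha=10$ the left-hand side of \eqref{eq-820} is $710$. Hence $\alpha=11$.

If $r=1$, then $\alpha=d/2+2-g(\Gamma)$, so $\alpha\le13$ and $d\ge2\alpha-4$. For $\alpha=10$ and $\alpha=11$, the left-hand side of \eqref{eq-820} is at most $552$ and $773$ respectively. Hence $\alpha\in\{12,13\}$ and $d=22$.

We are left with the three rows of Table~\ref{tab-three}. Its last three columns are computed in Step~3.

\begin{table}[h]
\begin{tabular}{|c|c|c|c||c|c|c|}
\hline
$(r,d)$&$\deg\Gamma$&$g(\Gamma)$&$(\alpha,\beta)$&$\#\mc Z$&$\sum(D.Z)^2$&$\sum(D.Z)^3$\\ \hline\hline
$(2,5)$&9&0&$(11,10)$&53&303&1011\\ \hline
$(1,22)$&10&1&$(12,22)$&52&300&980\\ \hline
$(1,22)$&9&0&$(13,22)$&53&375&1383\\ \hline
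\end{tabular}
\caption{The three remaining cases}\label{tab-three}
\end{table}

\noindent\textbf{Step 3.} We show that $V$ is a sextic double solid.

Suppose that $|L|$ has a base point. By \cite{JR06}, a Gorenstein terminal Fano threefold of degree $2$ with this property is a complete intersection in $\P(1,1,1,1,2,3)$ of a sextic and a quadric in the first four variables. So $|L|$ maps $Y$ onto a quadric surface. A tangent hyperplane section of the quadric splits into two moving lines. This gives a moving divisor $F$ on $Y$ with $L^2.F=1$, and $L.F^2\ge0$ because $L$ is nef.

The form $(D_1,D_2)\mapsto L.D_1.D_2$ on $\Pic Y$ has determinant $2\beta-\alpha^2\le-100$. The sublattice spanned by $L$ and $F$ has non-zero determinant $2L.F^2-1\ge-1$. This is impossible.

Thus $|L|$ is base point free. As in Subsection~\ref{subsec-A}, $V$ is a sextic double solid whose involution induces the flop. In particular $Y^+\simeq Y$, and $D^+$ corresponds to $\alpha L-D$. In all three cases $e(X)=4$, so $e(Y)=6-2g(\Gamma)$. Proposition~\ref{prop-mom} now gives
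\[
\#\mc Z=53-g(\Gamma),\quad \sum(D.Z)^2=3\alpha^2-6\beta,\quad \sum(D.Z)^3=\alpha^3-3\alpha\beta+2d.
\]

\smallskip\noindent\textbf{Step 4.} We exclude the first two rows of Table~\ref{tab-three}.

The polynomial
\[
P(m)=(m-1)(m-2)(3m+2)=3m^3-7m^2+4
\]
is non-negative and non-decreasing on the positive integers. Keeping only the curves which come from $C$, we get from Lemma~\ref{lem-GV} that
\[
\sum_{Z\in\mc Z}P(D.Z)\ge4P(3)+3P(4)+2P(5)+P(6)=1148.
\]
By Table~\ref{tab-three}, this sum equals $1124$ in the first row and $1048$ in the second. Only the third row remains. There $X$ is a prime Fano threefold of genus $12$, and $\Gamma$ is a smooth rational curve of degree $9$. \qed

\end{document}
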